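\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{endnotes}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BID}{\mathrm{BID}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\WSO}{\mathrm{WSO}}
\newcommand{\SNP}{\mathrm{SNP}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Inq}{\mathrm{InqBT}}
\newcommand{\lin}{\multimap}
\newcommand{\Ec}{\exists^{1}}
\newcommand{\Ac}{\forall^{1}}
\newcommand{\vn}{\varnothing}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NF}{\mathsf{Gap}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Even}{\mathsf{Even}}
\newcommand{\Pre}{\mathsf{Pre}}

\title{Taking BID Apart\\[4pt] \large Eight Operators and Six Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

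\begin{abstract}
Abramsky and V\"a\"an\"anen extended Dependence logic with the connectives of Bunched Implications. They showed that the resulting logic, BID, translates into second-order logic but not into its existential fragment. We determine the exact expressive power of the sentences of all 256 fragments obtained by choosing among its two implications, its additive disjunction, its tensor, its two quantifiers, and their constant-valued versions. Precisely six logics occur. For the 160 fragments whose sentences go beyond first-order logic, we also characterize the definable properties of teams. In particular, BID without its existential quantifier is exactly \emph{weak} second-order logic. Constant witnesses restore full second-order logic: inquisitive team logic with Hodges' universal quantifier defines every downwards closed second-order property which holds of the empty team, and $k$ implications correspond exactly to $\Pi^1_k$. Linear implication and the constant existential quantifier give the full strength of BID without any of the other six operators.
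\end{abstract}

\section{Introduction}

This paper is about the sources of the expressive power of BID, the logic which \citet{AV} extracted from the team semantics of \citet{Hod}. Abramsky and V\"a\"an\"anen proved that BID translates into second-order logic, and that adding either of its implications to Dependence logic leads outside $\Sigma^1_1$. \citet{Yang13} proved that their upper bound is attained. More recently, much weaker sublanguages have been found to escape first-order logic \citep{KC,CK}.

These results suggest three questions.
\begin{itemize}
\item Which combinations of operators give full second-order logic?
\item Does any combination give something other than first-order logic, $\Sigma^1_1$, or full second-order logic?
\item What does the linear implication contribute when the other operators are absent?
\end{itemize}
We answer them by classifying all the combinations (Theorem~\ref{main}). The principal findings are these.
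\begin{itemize}
\item At the level of sentences there are exactly \textbf{six logics}. Besides the three just mentioned, they are weak second-order logic and two prefix classes of $\Sigma^1_1$.
\item Removing the existential quantifier from BID leaves exactly \textbf{weak second-order logic}. The formulas of this fragment define the weak second-order team properties of finite character. The fragment therefore has the L\"owenheim--Skolem property, although it loses nothing on finite structures.
\item Intuitionistic implication, the universal quantifier and \textbf{constant witnesses} give full second-order logic, for open formulas as well as sentences. This determines the expressive power of the logic $\Inq+[x]$ studied by \citet{KC}. The correspondence holds level by level.
\item With constant witnesses, the linear implication yields an \textbf{involutive negation}. From this one recovers the tensor, and then the intuitionistic implication and the universal quantifier.
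\end{itemize}

Section~2 reviews earlier work, fixes the language and states the classification. Section~3 proves the upper bounds. The lower bounds occupy section~4 (weak second-order logic), section~5 (full second-order logic), section~6 (linear implication) and section~7 (no implication). Section~8 assembles the proof. The last section turns to open formulas in the fragments with first-order sentences, and refutes the natural guess for inquisitive team logic.

\section{Teams, Operators and Definability}

An example shows the mechanism at work. The team of all assignments to $x$ and $y$ has all binary relations as its subteams. Intuitionistic implication ranges over subteams, so it can say that every partial injection which misses a value also misses an argument. This holds just when the universe is finite \citep{KC}. Being total is not a downwards closed property, so no formula expresses it. It enters as the \emph{failure} of the consequent. The strength of a fragment thus depends on what the failure of one of its formulas can force a team to contain.

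\subsection{Earlier results}

The sentences of Dependence logic have the power of $\Sigma^1_1$ \citep{Vaan}. Its formulas define the downwards closed $\Sigma^1_1$ properties which hold of the empty team \citep{KV}. Either the tensor or the existential quantifier is enough to define some properties which are not first-order \citep{Jarmo,DKRV}.

\citet{Yang13} obtained all second-order sentences from intuitionistic implication and the two Hodges quantifiers. Her thesis \citep{Yang14} also treats open formulas and linear implication. Her translation uses Hodges' existential quantifier to choose functions.

Inquisitive team logic, $\Inq$, has only quantifiers with constant values, and its sentences are first-order \citep{Yang14}. Adding Hodges' universal quantifier gives $\Inq+[x]$. By a theorem of Ciardelli, reported in \citet{KC}, its sentences remain first-order if the constant existential is omitted. With that quantifier they express finiteness, as above, and \citet{CK} used this idea to show that inquisitive first-order logic is not axiomatizable.

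The work closest to our section~5 is that of \citet{EK}. They express every second-order sentence by an open formula evaluated on the full team. Their theorem is stated for $\mathrm{FOT}(\to)$, which extends $\Inq$ by a weak classical negation and is not downwards closed.

\subsection{The language}

As is customary, all structures have at least two elements. The universe is written $A$. A \emph{team} on a finite set of variables is a set of assignments to them, which we call \emph{rows}. A team on $\bar x=x_1\dots x_n$ is identified with a subset of $A^n$. We write $T[y\mapsto A]$, $T[y\mapsto a]$ and $T[y\mapsto f]$ for the teams which extend each row $t\in T$ by all values of $y$, by the value $a$, and by the value $f(t)$.

There are two kinds of atoms. A first-order formula $\alpha$ is an atom, and is satisfied by a team if it is true in every row.\endnote{Thus every fragment contains first-order logic. In the presence of $\to$ and $\forall$ the convention adds nothing to the syntax of \citet{AV}, which starts from literals. First-order formulas can then be built up from atomic ones by $\wedge,\to,\forall$ and $\bot=\forall x\,(x\ne x)$, since these operations preserve row-by-row evaluation.} We put compound first-order atoms in square brackets, and write $\Rightarrow$ for classical implication. The expressions $\bar x\neq\bar z$, $\top$ and $\bot$ are first-order atoms, so $\bot$ holds of the empty team only. The atom $D(\bar x;y)$ says that rows which agree on $\bar x$ agree on $y$. We write $D(\bar x;\bar y)$ for the conjunction of the $D(\bar x;y_i)$, and $C(\bar y)$ when $\bar x$ is empty.

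Conjunction has its usual meaning, and is always available. The eight optional operators are as follows.
\[
\begin{array}{lcl}
T\models\phi\vee\psi &\text{iff}& T\models\phi \text{ or } T\models\psi\\
T\models\phi\otimes\psi &\text{iff}& T=U\cup V \text{ for some } U\models\phi \text{ and } V\models\psi\\
T\models\phi\to\psi &\text{iff}& U\models\psi \text{ for every } U\subseteq T \text{ with } U\models\phi\\
T\models\phi\lin\psi &\text{iff}& T\cup U\models\psi \text{ for every } U\models\phi \text{ on the same variables}\\
T\models\forall y\,\phi &\text{iff}& T[y\mapsto A]\models\phi\\
T\models\exists y\,\phi &\text{iff}& T[y\mapsto f]\models\phi \text{ for some } f:T\to A\\
T\models\Ac y\,\phi &\text{iff}& T[y\mapsto a]\models\phi \text{ for every } a\in A\\
T\models\Ec y\,\phi &\text{iff}& T[y\mapsto a]\models\phi \text{ for some } a\in A
\end{array}
\]
For a set $O$ of these operators, $\BID[O]$ is the language generated from the atoms by $\wedge$ and $O$. A sentence is \emph{true} if the team $\{\langle\rangle\}$ satisfies it. The last two operators are the dependence-friendly quantifiers of \citet{AV} with no governing variables:
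\begin{equation}\label{const}
\Ac y\,\phi\;\equiv\;\forall y\,(C(y)\to\phi),\qquad \Ec y\,\phi\;\equiv\;\exists y\,(C(y)\wedge\phi).
\end{equation}
Up to equivalence, $\Inq$ is $\BID[\vee,\to,\Ac,\Ec]$, and $\Inq+[x]$ is its extension by $\forall$.

We use three standard facts, each proved by induction on formulas. Satisfaction is \emph{downwards closed}. It is \emph{local}, that is, it depends only on the restriction of the team to the free variables. Finally, the empty team satisfies every formula without $\lin$. By locality we may take bound variables to be fresh. By downwards closure, if $T_\alpha$ is the set of rows of $T$ which satisfy the first-order formula $\alpha$, then
\begin{equation}\label{select}
T\models\alpha\to\phi \iff T_\alpha\models\phi \iff T\models[\neg\alpha]\otimes\phi .
\end{equation}
The formula
\[ \NF(\bar x)\;:=\;\Ec\bar z\,(\bar x\neq\bar z) \]
says that some tuple is not a value of $\bar x$. When $\bar x$ is empty it is $\bot$.

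\subsection{The classification}

An $n$-ary \emph{team property} $\PP$ assigns a set of subsets of $A^n$ to each structure. It may be defined by a formula $\phi(\bar x)$ of BID, or by a classical sentence $\Phi(R)$ with a new predicate $R$ for the team. It has \emph{finite character} if a team is in $\PP$ exactly when all its finite subteams are.

We write $\FO$ and $\SO$ for first- and second-order logic. In \emph{weak second-order logic}, $\WSO$, the relation variables have any arity and range over finite relations. We also need two prefix classes:
\[ \SNP:\quad \exists\bar S\,\forall\bar z\,\theta, \qquad\qquad \BS:\quad \exists\bar w\,\exists\bar S\,\forall\bar z\,\theta. \]
Here $\bar w,\bar z$ are individual variables. The matrix $\theta$ is a Boolean combination of atoms $S_i(\bar u)$, $R(\bar u)$ and first-order formulas not containing $\bar S$ or $R$. These are strict NP and the existential second-order Bernays--Sch\"onfinkel class, taken over the first-order definable relations of the structure.

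Call $O$ \emph{expanding} if it contains $\forall$, or contains $\lin$ and at least one of the four quantifiers. If $O$ is not expanding, its \emph{level} is $\FO$. If it is expanding, its level is given by the first applicable line in the appropriate half of this table.
\begin{center}
\begin{tabular}{ll|ll}
\multicolumn{2}{c|}{$O$ contains $\to$ or $\lin$} & \multicolumn{2}{c}{$O$ contains neither}\\ \hline
$\exists\in O$ or $\Ec\in O$ & $\SO$ & $\exists\in O$ or $\{\otimes,\Ec,\Ac\}\subseteq O$ & $\Sigma^1_1$\\
$\otimes\in O$ & $\WSO$ & $\{\otimes,\Ec\}\subseteq O$ & $\BS$\\
otherwise & $\FO$ & $\otimes\in O$ & $\SNP$\\
 & & otherwise & $\FO$
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $O$ be any set of operators, and let $L$ be its level.
\begin{enumerate}
\item The sentences of $\BID[O]$ have exactly the expressive power of $L$.
\item Suppose $L\neq\FO$. Then a team property is definable in $\BID[O]$ if and only if it is definable in $L$, is downwards closed, has finite character in case $L=\WSO$, and always contains the empty team in case ${\lin}\notin O$.
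\item The six levels are distinct. We have $\FO<\SNP<\BS<\Sigma^1_1<\SO$ and $\BS<\WSO<\SO$, while $\Sigma^1_1$ and $\WSO$ are incomparable.
\end{enumerate}
\end{theorem}

\section{What limits a fragment?}

The first bounds come from inspecting the usual translation into second-order logic.

\begin{proposition}\label{upper}
Every formula of $\BID[O]$ defines an $\SO$ property. If $O$ contains neither implication, the property is $\Sigma^1_1$. In that case it is $\BS$ if $\exists,\Ac\notin O$, it is $\SNP$ if $\exists,\Ec\notin O$, and it is $\FO$ if $\exists,\otimes\notin O$.
\end{proposition}
\begin{proof}
We translate $\phi$ into $\tau_\phi(R)$. Atoms have translations $\forall\bar z\,\theta$ with $\theta$ a matrix as above. The connectives $\wedge$ and $\vee$ become classical. Further,
\[
\begin{array}{rcl}
\tau_{\phi\otimes\psi}(R)&=&\exists S\,(\tau_\phi(R\cap S)\wedge\tau_\psi(R\setminus S)),\\
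\tau_{\forall y\phi}(R)&=&\tau_\phi(R\times A),\\
\tau_{\Ac y\phi}(R)&=&\forall a\,\tau_\phi(R\times\{a\}),\\
\tau_{\Ec y\phi}(R)&=&\exists a\,\tau_\phi(R\times\{a\}),\\
\tau_{\exists y\phi}(R)&=&\exists f\,\tau_\phi(\{(\bar x,f(\bar x))\mid R(\bar x)\}).
\end{array}
\]
Each argument on the right denotes a quantifier-free substitution. The clauses for the implications are second-order \citep{AV}.

The classes $\SNP$, $\BS$ and $\Sigma^1_1$, with parameters, are closed under these substitutions and under $\exists S$. They are closed under $\wedge$ and $\vee$, by merging prefixes on disjoint variables. The last two are closed under $\exists a$. The first and last are closed under $\forall a$, by giving each second-order variable an extra argument. Among the displayed clauses, only those for $\otimes$ and $\exists$ introduce second-order quantifiers.
\end{proof}

\begin{proposition}\label{nonexp}
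If $O$ is not expanding, every sentence of $\BID[O]$ is equivalent to a first-order sentence.
\end{proposition}
\begin{proof}
If $\forall,{\lin}\notin O$, evaluating a sentence involves only teams with at most one row. The empty team satisfies everything, and on singletons every operator is classical, with $\otimes$ read as disjunction. In the remaining case $O$ has no quantifiers. A sentence is then built from first-order sentences by connectives, and its values on $\vn$ and $\{\langle\rangle\}$ are Boolean functions of their truth values.
\end{proof}

Without existential quantifiers, every failure has a finite cause. The bounded form of this property is the \emph{coherence} of \citet{Jarmo} and \citet{CG}. The second assertion below extends the theorem of Ciardelli mentioned in section~2.1 to $\lin$.

\begin{proposition}\label{finchar}
If $\exists,\Ec\notin O$, every formula of $\BID[O]$ defines a $\WSO$ property of finite character. If also $\otimes\notin O$, it defines a first-order property.
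\end{proposition}
\begin{proof}
We first show by induction that a team $T$ which fails a formula has a finite subteam which fails it. In the absence of $\otimes$, its size will be bounded in terms of the formula.

For atoms two rows suffice. For $\wedge$, use a conjunct which fails. For $\vee$, take the union of the subteams obtained for the disjuncts. For $\forall y\,\phi$ and $\Ac y\,\phi$, take a finite subteam of $T[y\mapsto A]$ or $T[y\mapsto a]$ which fails $\phi$, and delete the column $y$.

If $T\not\models\phi\to\psi$, some $U\subseteq T$ satisfies $\phi$ and fails $\psi$. A finite $V\subseteq U$ which fails $\psi$ still satisfies $\phi$, and so fails the implication.

If $T\not\models\phi\lin\psi$, there are $U\models\phi$ and a finite $V\subseteq T\cup U$ which fails $\psi$. Then $V\cap U$ satisfies $\phi$, and witnesses that $V\cap T$ fails $\phi\lin\psi$.

Finally, suppose that all finite subteams of $T$ satisfy $\phi\otimes\psi$. For finite $F\subseteq T$, the sets $U\subseteq T$ with $F\cap U\models\phi$ and $F\setminus U\models\psi$ form a non-empty closed subset of the compact space $2^T$. These closed sets shrink as $F$ grows, so some $U$ lies in all of them. By the induction hypothesis, $U\models\phi$ and $T\setminus U\models\psi$.

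It remains to define satisfaction by \emph{finite} teams. In the clause for $\forall$ we may quantify over the finite subteams of $T[y\mapsto A]$. In the clause for $\lin$ we may take $U$ finite, as just shown. Every clause now mentions finite teams only, and so can be written in $\WSO$. Without $\otimes$, a bound on the size of $T$ gives a bound on the size of every team that needs to be mentioned. Such teams can be listed by individual variables, and the definition is first-order.
\end{proof}

\section{BID without existentials is weak second-order logic}

We now prove the converse of Proposition~\ref{finchar}, working in $\BID[\forall,\to,\otimes]$. We have $\Ac$ by (\ref{const}). We also have $\vee$, since $\phi\vee\psi$ is equivalent to
\[
\Ac c\,\Ac d\,\Bigl(c\ne d\to\forall w\,\bigl([w\ne c\wedge w\ne d]\otimes C(w)\otimes(w=c\wedge\phi)\otimes(w=d\wedge\psi)\bigr)\Bigr).
\]
Indeed, the last three factors must cover two copies of the team, with $w=c$ and with $w=d$. The factor $C(w)$ can absorb either copy, but cannot meet both.

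\subsection{Odd cycles as codes}

By finite character, the failure of a formula cannot force a function on an infinite universe to be total. It can, however, force a graph to contain an odd cycle. We shall store a finite relation on such a cycle.

Fix $n\ge1$, and let $\bar p,\bar q$ be tuples of $n+1$ variables. A team on $\bar p\bar q$ is a directed graph on $A^{n+1}$, each row being an edge from $\bar p$ to $\bar q$. Put
\[
\begin{array}{rcl}
\Ind&:=&\Ac\bar z\,(\bar p\ne\bar z\;\vee\;\bar q\ne\bar z),\\
\Even&:=&\Ind\otimes\Ind,\\
\Pre&:=&D(\bar p;\bar q)\wedge(C(\bar p)\otimes\Even).
\end{array}
\]
Cycles are directed, and a loop counts as an odd cycle.

\begin{proposition}\label{cycles}
Let $E\models D(\bar p;\bar q)$. Then $E\models\Even$ if and only if $E$ has no odd cycle, and $E\models\Pre$ if and only if $E$ has at most one odd cycle.
\end{proposition}
\begin{proof}
$\Ind$ says that no vertex is both a source and a target of edges. Hence $\Even$ says that the edges can be 2-coloured so that consecutive edges differ in colour. An odd cycle prevents this. Since out-degrees are at most one, every cycle of the underlying undirected graph is directed. So if there is no odd cycle, the graph is bipartite, and we colour each edge by the side containing its source.

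A subteam of $E$ satisfies $C(\bar p)$ just when it has at most one edge. Distinct cycles of $E$ are disjoint, and the second claim follows.
\end{proof}

A \emph{code} is a team on $\bar p\bar q$ which satisfies $\Pre$ and fails $\Even$. It has exactly one odd cycle, and \emph{represents} the finite relation
\[ \{\bar a\in A^n\mid (\bar a,a_1)\text{ lies on the odd cycle}\}. \]
Codes have three properties.
\begin{itemize}
\item[(C1)] Every finite $R\subseteq A^n$ is represented by a code consisting of a single cycle. Take the vertices $(\bar a,a_1)$ for $\bar a\in R$. If $|R|$ is even, add one vertex $(\bar b,b')$ with $b'\neq b_1$.
\item[(C2)] A subteam of a code either satisfies $\Even$, or is a code for the same relation.
\item[(C3)] A tuple $\bar a$ is in the represented relation if and only if the rows with $\bar p\neq(\bar a,a_1)$ form a team satisfying $\Even$.
\end{itemize}

\subsection{The translation}

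By (C2), implication with consequent $\Even$ behaves on codes as a classical negation. Replacing falsity by a fixed formula in this way is familiar from the translation of \citet{Fri}.

\begin{theorem}\label{wso}
Every $\WSO$ team property of finite character which always contains the empty team is definable in $\BID[\forall,\to,\otimes]$.
\end{theorem}
\begin{proof}
Write $\WSO$ formulas using $\neg,\wedge,\forall z,\forall R$, starting from first-order formulas $\alpha$ and atoms $R(\bar z)$ of positive arity. Give each relation variable $R$ its own fresh variables $\bar p_R,\bar q_R$, with formulas $\Even_R$ and $\Pre_R$.

For a finite set $\Gamma$ of individual and relation variables, put
\[ N_\Gamma:=\bot\vee\bigvee_{R\in\Gamma}\Even_R. \]
Call a team \emph{admissible} for $\Gamma$ if it satisfies $C(z)$ and $\Pre_R$ for all $z,R\in\Gamma$. Call an admissible team \emph{complete} if it fails $N_\Gamma$, and \emph{incomplete} otherwise. A complete team determines an element for each $z\in\Gamma$ and a finite relation for each $R\in\Gamma$. Subteams of incomplete teams are incomplete. By (C2),
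\begin{equation}\label{stable}
\text{a subteam of a complete team is incomplete or determines the same values.}
\end{equation}
For $\Phi$ with free variables in $\Gamma$, and bound variables chosen fresh, define
\[
\begin{array}{rcl}
\alpha^\Gamma&:=&\alpha\vee N_\Gamma\\
R(\bar z)^\Gamma&:=&(\bar p_R\ne\bar z z_1\to\Even_R)\vee N_\Gamma\\
(\Phi\wedge\Psi)^\Gamma&:=&\Phi^\Gamma\wedge\Psi^\Gamma\\
(\neg\Phi)^\Gamma&:=&\Phi^\Gamma\to N_\Gamma\\
(\forall z\,\Phi)^\Gamma&:=&\Ac z\,\Phi^{\Gamma\cup\{z\}}\\
(\forall R\,\Phi)^\Gamma&:=&\forall\bar p_R\,\forall\bar q_R\,(\Pre_R\to\Phi^{\Gamma\cup\{R\}}).
\end{array}
\]
We claim that \emph{an admissible $T$ satisfies $\Phi^\Gamma$ if and only if $T$ is incomplete or $\Phi$ is true of the values it determines.} The proof is by induction. The cases of $\alpha$, $\wedge$ and $\forall z$ are immediate, and that of $R(\bar z)$ follows from (\ref{select}) and (C3).

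Consider $\neg\Phi$. If $T$ is incomplete, all its subteams satisfy $N_\Gamma$. If $T$ is complete and $\Phi$ is true, $T$ itself refutes the implication. If $T$ is complete and $\Phi$ is false, then by (\ref{stable}) only incomplete subteams satisfy $\Phi^\Gamma$, so the implication holds.

Consider $\forall R\,\Phi$. Any subteam $U$ of the expanded team which satisfies $\Pre_R$ is admissible for $\Gamma\cup\{R\}$. If $U$ is complete then so is $T$, and by (\ref{stable}) the values of $U$ extend those of $T$ by a finite relation. Conversely, if $T$ is complete, every such extension arises: take $U=T\times E$, with $E$ a code given by (C1). The claim follows.

Now let $\Phi(R)$ define the given $n$-ary property $\PP$. If $n=0$, translate the sentence expressing $\{\langle\rangle\}\in\PP$, with $\Gamma=\vn$. If $n\geq1$, take
\[
\phi(\bar x):=\forall\bar p\,\forall\bar q\,\bigl((\Pre\wedge\lambda)\to\Phi^{\{R\}}\bigr),\qquad
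\lambda:=[\,p_{n+1}=p_1\Rightarrow p_1\dots p_n=\bar x\,],
\]
where $\bar p,\bar q$ are the variables for $R$. Let $T\ne\vn$. A complete subteam of the expanded team which satisfies $\lambda$ determines a finite subset of $T$. Each finite $R\subseteq T$ arises in this way: if $E$ is the cycle of (C1), the rows of $T\times E$ which satisfy $\lambda$ project onto all of $E$. Hence $T\models\phi$ if and only if all finite subteams of $T$ are in $\PP$, that is, if and only if $T\in\PP$. The empty team satisfies $\phi$ and belongs to $\PP$.
\end{proof}

\section{Constant witnesses give full second-order logic}

With $\Ec$ we have the formula $\NF$, whose failure forces totality. Following \citet{Yang13} and \citet{EK}, we represent functions by columns of a team. The argument below stays within the downwards closed language, applies to arbitrary teams, and spends exactly one implication on each quantifier block.

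Define the \emph{rank} of a formula of $\Inq+[x]$ as follows. Atoms of both kinds have rank $0$. The rank of $\phi\to\psi$ is $\max(\operatorname{rk}\phi+1,\operatorname{rk}\psi)$. The other operators take the maximum rank of their arguments.

\begin{theorem}\label{so}
Let $k\ge1$, and let $\PP$ be a downwards closed team property which always contains the empty team. The following are equivalent.
\begin{enumerate}
\item $\PP$ is $\Pi^1_k$.
\item $\PP$ is defined by a formula $\forall\bar u\,\psi$, where $\psi$ is in $\Inq$ and has $k$ occurrences of $\to$.
\item $\PP$ is defined by a formula of $\Inq+[x]$ of rank at most $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). For (3)$\Rightarrow$(1), use the translation of Proposition~\ref{upper}, with
\[ \tau_{\phi\to\psi}(R)=\forall S\subseteq R\,(\tau_\phi(S)\Rightarrow\tau_\psi(S)). \]
Rank $0$ gives first-order properties. If $\tau_\phi$ is $\Pi^1_{k-1}$ and $\tau_\psi$ is $\Pi^1_k$, then $\tau_{\phi\to\psi}$ is $\Pi^1_k$. Also $\Pi^1_k$ is closed under $\wedge$, $\vee$ and individual quantifiers.

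For (1)$\Rightarrow$(2), let the $\Pi^1_k$ sentence $\Phi(R)$ define $\PP$, with $R$ of arity $n$. For $r\ge\max(n,1)$ and $f:A^r\to A$, put
\[ R_f:=\{(a_1,\dots,a_n)\mid \bar a\in A^r,\ f(\bar a)=a_1\}. \]
Since $|A|\ge2$, every $n$-ary relation has this form. A block of relations can likewise be coded by one function, using the equality pattern of extra arguments to select among them. So for large enough $r$ we can write $\Phi(R_{f_0})$ as
\[ \neg\exists f_1\,\neg\exists f_2\cdots\neg\exists f_k\;\theta(f_0,\dots,f_k), \]
with all $f_i$ of arity $r$ and $\theta$ first-order. We take $\theta$ in negation normal form, with the $f_i$ occurring only in literals $f_i(\bar z)=z$ and $f_i(\bar z)\ne z$.

Choose fresh variables $\bar y=y_1\dots y_r$ and $\bar w=w_0\dots w_k$. For $m\le k$, let $G(f_0,\dots,f_m)$ be the team of all rows on $\bar y\bar w$ in which $w_i=f_i(\bar y)$ for each $i\le m$.

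Obtain $\psi_{k+1}$ from $\theta$ by replacing the two kinds of literals by
\[ [\,\bar y=\bar z\Rightarrow w_i=z\,]\qquad\text{and}\qquad[\,\bar y=\bar z\Rightarrow w_i\ne z\,], \]
and reading disjunction and the quantifiers as $\vee,\Ac,\Ec$. The team $G(f_0,\dots,f_k)$ has exactly one row for each value of $\bar y$. By induction on $\theta$, it satisfies $\psi_{k+1}$ if and only if $\theta(f_0,\dots,f_k)$ is true. For $1\le m\le k$, put
\[ N_m:=\NF(\bar y,w_{m+1},\dots,w_k),\qquad \psi_m:=(D(\bar y;w_m)\wedge\psi_{m+1})\to N_m. \]
The subteams of $G(f_0,\dots,f_{m-1})$ which satisfy $D(\bar y;w_m)$ and fail $N_m$ are exactly the teams $G(f_0,\dots,f_m)$. For in such a subteam the columns $w_0,\dots,w_m$ are functions of $\bar y$, while $\bar y$ and the remaining columns take all combinations of values. By downward induction on $m$,
\[ G(f_0,\dots,f_{m-1})\models\psi_m\iff\neg\exists f_m\cdots\neg\exists f_k\,\theta . \]

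To bring in the team itself, let $\lambda:=[\,w_0=y_1\Rightarrow y_1\dots y_n=\bar x\,]$ and
\[ \phi(\bar x):=\forall\bar y\,\forall\bar w\,\bigl((\lambda\wedge D(\bar y;w_0w_1)\wedge\psi_2)\to N_1\bigr). \]
By the same observation, $T$ fails $\phi$ just when some subteam of the expanded team satisfies $\lambda$ and projects onto a team $G(f_0,f_1)$ which satisfies $\psi_2$. Given $f_0$ and $f_1$, a subteam satisfying $\lambda$ with this projection exists if and only if $T\ne\vn$ and $R_{f_0}\subseteq T$. Thus $T$ fails $\phi$ if and only if $T\neq\vn$ and $\Phi(R)$ is false for some $R\subseteq T$. By the assumptions on $\PP$, this says that $T\notin\PP$.
\end{proof}

The rank hierarchy is strict, since the analytical hierarchy is. Moreover, $\psi$ is valid just when it holds of all full teams. So the case $n=0$ reduces second-order validity to validity in $\Inq$ itself; compare the result of \citet{EK} for $\mathrm{FOT}(\to)$.

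\begin{corollary}\label{somin}
Every downwards closed $\SO$ team property which always contains the empty team is definable in $\BID[\forall,\to,\Ec]$.
\end{corollary}
\begin{proof}
Eliminate $\Ac$ by (\ref{const}). For formulas satisfied by the empty team, $\phi\vee\psi$ is equivalent to $\Ec u\,\Ec v\,((u=v\to\phi)\wedge(u\ne v\to\psi))$.
\end{proof}

\section{What does linear implication define?}

\citet{MS} observed that the lower sets of a Boolean algebra form a model of \emph{classical} linear logic. \citet{AV} record this in a note, but make no use of it. It becomes useful once one sees that the dualizing object is defined by $\NF$. The definitions in this section apply to arbitrary formulas, whether or not the empty team satisfies them.

\begin{proposition}\label{tensor}
The operator $\otimes$ is definable from $\lin$ and $\Ec$.
\end{proposition}
\begin{proof}
Work with teams on a tuple $\bar x$ listing the free variables of $\phi$ and $\psi$, and write $T^c$ for $A^n\setminus T$. Put $\chi^\perp:=\chi\lin\NF(\bar x)$. Then $T\models\chi^\perp$ says that no team satisfying $\chi$ contains $T^c$, that is, $T^c\not\models\chi$. Hence
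\[
T\models\phi\lin\psi^\perp\iff \text{there is no } U\models\phi \text{ with } T^c\setminus U\models\psi\iff T^c\not\models\phi\otimes\psi,
\]
using downwards closure in the second step. Therefore $\phi\otimes\psi\equiv(\phi\lin\psi^\perp)^\perp$.
\end{proof}

Linear implication merges two teams. Any quantifier lets us label one of them first, after which the tensor can compare them.

\begin{proposition}\label{generate}
Let $Q$ be one of $\Ec,\Ac,\forall$. Then $\to$ and $\forall$ are definable from $\lin$, $\otimes$ and $Q$.
\end{proposition}
\begin{proof}
Let $\eta$ be $\phi\to\psi$ or $\forall y\,\phi$. Let $\bar x$ be a non-empty tuple containing its free variables; a dummy variable can be bound by $Q$ at the end. Take $y,u,v$ distinct and outside $\bar x$. A \emph{labelled copy} of a team $T$ on $\bar x$ is a team $T'$ on $\bar xyuv$ which restricts to $T$ and satisfies $u=v\wedge D(\bar x;u)$. In the two cases respectively, define
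\[
\begin{array}{rcl}
\chi&:=&(u\ne v\wedge C(uv)\wedge\phi)\lin\bigl((u=v\wedge\psi)\otimes D(\bar x;uv)\bigr),\\[2pt]
\chi&:=&(u\ne v\wedge C(uv))\lin\bigl((u\ne v\wedge\phi)\otimes D(\bar x;uv)\bigr).
\end{array}
\]
We claim that $T'\models\chi$ if and only if $T\models\eta$.

Let $U'\models u\ne v\wedge C(uv)$, and let $U$ be its restriction to $\bar x$. Both $T'$ and $U'$ satisfy $D(\bar x;uv)$, and they share no value of $uv$. So a subteam of $T'\cup U'$ satisfies $D(\bar x;uv)$ exactly when its parts in $T'$ and in $U'$ share no value of $\bar x$.

In the first case, the left factor of the tensor can take rows only from $T'$. It must take those whose $\bar x$-value is in $U$, and need take no others. So $T'\cup U'$ satisfies the consequent if and only if $T\cap U\models\psi$. As $U'$ ranges over the teams satisfying the antecedent, $U$ ranges over all teams satisfying $\phi$. Then $T\cap U$ ranges over all subteams of $T$ satisfying $\phi$, as required.

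In the second case, the same reasoning shows that $T'\cup U'$ satisfies the consequent if and only if the rows of $U'$ with $\bar x$-value in $T$ form a team satisfying $\phi$. The restriction of this team to $\bar xy$ is contained in $T[y\mapsto A]$, and equals it for a suitable $U'$. This proves the claim.

By the claim and (\ref{select}), each of the following is equivalent to $\eta$:
\begin{gather*}
\Ec y\,\Ec u\,\Ec v\,(u=v\wedge\chi),\qquad \Ac y\,\Ac u\,\Ac v\,(u\ne v\otimes\chi),\\
\forall y\,\forall u\,\forall v\,([\neg(u=x_1\wedge v=x_1)]\otimes\chi).
\end{gather*}
In the second formula, distinct values of $u$ and $v$ impose only the condition $\vn\models\chi$. This amounts to $\vn\models\eta$, which follows from $T\models\eta$.
\end{proof}

\section{Doing without implication}

The remaining lower bounds lie within $\Sigma^1_1$. The first adapts the encoding of propositional satisfiability by tensors of dependence atoms due to \citet{Jarmo}. Here the team of clauses is generated by the formula itself.

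\begin{proposition}\label{snp}
Let $\PP$ be downwards closed and always contain the empty team. If $\PP$ is $\SNP$, it is definable in $\BID[\forall,\otimes]$. If it is $\BS$, it is definable in $\BID[\forall,\otimes,\Ec]$.
\end{proposition}
\begin{proof}
By downwards closure, $T\in\PP$ if and only if some $S_0\supseteq T$ is in $\PP$. So for non-empty $T$, an $\SNP$ definition can be put in the form
\begin{equation}\label{cnf}
\exists\bar S\;\forall\bar x\in T\;\forall\bar z\;\bigwedge_{j\le m}\bigl(\alpha_j\text{ or }\ell_{j1}\text{ or }\cdots\text{ or }\ell_{jk}\bigr),
\end{equation}
where the $\alpha_j$ are first-order formulas not containing $\bar S$, and the $\ell_{ji}$ are $\bar S$-literals. We may take the same $k\ge2$ for all clauses. To do so, split any clause without $\bar S$-literals on an arbitrary $\bar S$-atom, and repeat literals as needed. A $\BS$ definition has the same form preceded by $\exists\bar w$. We handle it by counting $\bar w$ among the team variables and prefixing $\Ec\bar w$. It therefore suffices to express (\ref{cnf}).

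Given distinct elements $c,d$, strings over $\{c,d\}$ of a fixed length can name the indices $j,i$ and the symbols in $\bar S$. Let $\gamma(c,d,\bar x,\bar z,\bar u,\bar v,\bar e,s)$ be a first-order formula saying that $c\ne d$ and that, for some $j$ and $i$:
\begin{itemize}
\item $\bar u$ names $j$, $\bar v$ names $i$, and $\alpha_j(\bar x,\bar z)$ is false;
\item $\bar e$ consists of the name of the relation symbol of $\ell_{ji}$ followed by its arguments, padded with $c$;
\item $s=c$ if $\ell_{ji}$ is positive, and $s=d$ if it is negative.
\end{itemize}
For fixed $c,d$, each clause instance with $\alpha_j$ false thus has exactly $k$ rows, one for each literal. Consider
\[
\forall c\,d\,\bar z\,\bar u\,\bar v\,\bar e\,s\;\Bigl([\neg\gamma]\otimes D(cd\bar e;s)\otimes\underbrace{\beta\otimes\cdots\otimes\beta}_{k-1}\Bigr),\qquad \beta:=D(cd\bar x\bar z\bar u;\bar v).
\]
Suppose that $\bar S$ witnesses (\ref{cnf}). For each $c\neq d$ and each such instance, put the row of one true literal in the second factor. Put its other $k-1$ rows in different copies of $\beta$. True literals with the same atom have the same sign, so every factor is satisfied.

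Conversely, suppose that the formula holds, and fix $c\ne d$. Each copy of $\beta$ takes at most one row of each instance, so at least one row lies in the second factor. The literals in that factor are consistent. Any $\bar S$ which makes them true witnesses (\ref{cnf}).
\end{proof}

\begin{proposition}\label{eso}
Every downwards closed $\Sigma^1_1$ property which always contains the empty team is definable in $\BID[\forall,\exists]$, and in $\BID[\forall,\otimes,\Ac,\Ec]$.
\end{proposition}
\begin{proof}
The first assertion comes from the construction of \citet{KV}, which we recall. In the definition $\Phi(R)$, replace $R(\bar u)$ by $g(\bar u)=u_1$. Pass to a Skolem form $\exists\bar f\,\forall\bar y\,\theta$ in which $g$ occurs only as $g(\bar u)$, and $f_i$ only as $f_i(\bar y_i)$, for fixed tuples of distinct variables from $\bar y$ \citep[section~6.3]{Vaan}. Replace these terms by variables $z,z_i$ to obtain $\theta'$. A non-empty team satisfies
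\[ \forall\bar y\,\exists z\,\exists\bar z\,\Bigl(D(\bar u;z)\wedge\bigwedge_i D(\bar y_i;z_i)\wedge[\,\theta'\wedge(\bar u=\bar x\Rightarrow z=u_1)\,]\Bigr) \]
just when some relation containing it satisfies $\Phi$. In arity $0$, replace $R$ by $\top$ and omit everything involving $g$ and $z$.

For the second assertion, let $\bar x$ list the free variables of $\exists y\,\phi$. Then
\[ \exists y\,\phi\;\equiv\;\forall y\,\bigl(\phi\otimes\Ac\bar z\,\Ec w\,(\bar xy\ne\bar zw)\bigr). \]
The right factor holds of a subteam of $T[y\mapsto A]$ exactly when that subteam omits an extension of every row of $T$. Now apply choice and downwards closure.
\end{proof}

\section{The six logics}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds in (1) and (2) are Propositions~\ref{upper}, \ref{nonexp} and~\ref{finchar}. We prove the lower bounds in (2). Those in (1) follow by taking arity $0$, except at level $\FO$, where they hold because first-order sentences are atoms.

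The levels $\SNP$, $\BS$ and $\Sigma^1_1$ are covered by Propositions~\ref{snp} and~\ref{eso}. Suppose that the level is $\WSO$ or $\SO$. In the first case $\otimes\in O$. In the second, $\Ec$ is available by (\ref{const}). If ${\lin}\notin O$, then $\forall,{\to}\in O$. If ${\lin}\in O$, then $\forall$ and $\to$ are definable by Propositions~\ref{tensor} and~\ref{generate}. So Theorem~\ref{wso} and Corollary~\ref{somin} give all the required properties which always contain the empty team.

When ${\lin}\in O$ we must remove this restriction. Let $\phi$ define $\PP\cup\{\vn\}$, and let $\sigma$ be a sentence which is true just when $\vn\in\PP$. Both exist by what we have proved. Any team, empty or not, satisfies $\top\lin\sigma$ if and only if $\sigma$ is true. Since $\PP$ is downwards closed, it is defined by $\phi\wedge(\top\lin\sigma)$.

We turn to (3). By (1), $\SNP\le\WSO$, and treating the initial individual variables as constants gives $\BS\le\WSO$. The other inclusions are clear.

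Two-colourability is $\SNP$ and is not first-order. $\SNP$ sentences are preserved under elementary substructures, by restricting $\bar S$. Disconnectedness of graphs is $\BS$ and is not so preserved, since an infinite path has a disconnected elementary extension. Hence $\FO<\SNP<\BS$.

Finiteness is expressible in $\WSO$, but not in $\Sigma^1_1$, by compactness. That a unary predicate is equinumerous with its complement is $\Sigma^1_1$. It is not expressible in $\WSO$, because finite partial isomorphisms show that all structures in which both sets are infinite are $\WSO$-equivalent. So $\Sigma^1_1$ and $\WSO$ are incomparable, which makes the remaining inclusions strict.
\end{proof}

\citet{AV} noted that compactness and the downward L\"owenheim--Skolem theorem both fail for BID. The standard model theory of the six levels now locates each failure.

\begin{corollary}
The sentences of $\BID[O]$ satisfy the compactness theorem for satisfiability if and only if the level of $O$ is neither $\WSO$ nor $\SO$. Every satisfiable sentence of $\BID[O]$ has a countable model if and only if the level is not $\SO$.
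\end{corollary}

\section{Further Directions}

Theorem~\ref{main} does not describe the open formulas of the 96 fragments of level $\FO$. The most prominent of these is $\Inq$, and here there is an obvious guess. Call a property \emph{subteam-definable} if it is defined by a second-order sentence $\Phi(R)$ whose relation quantifiers range over subsets of $R$. Every property definable in $\Inq$, with or without $\otimes$, is of this kind, since the teams met during evaluation are subteams extended by constant columns. By analogy with Theorem~\ref{main}(2), one might expect the converse for downwards closed properties. It fails.

We use the theorem of \citet{Ros} that, for fixed $k$ and $d$, unbounded fan-in Boolean circuits of depth $d$ deciding whether an $N$-vertex graph has a $k$-clique have size $\omega(N^{k/4})$.

\begin{proposition}
Some downwards closed, subteam-definable unary property which always contains the empty team is not definable in $\BID[\vee,\otimes,\to,\Ac,\Ec]$, even over finite structures.
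\end{proposition}
\begin{proof}
Given $c\geq 1$ and a loopless graph on $V=\{0,1\}^b$, put $N=2^b$ and $B=\{1,\dots,c\}\times\{1,\dots,b\}$. Form a structure on $V\cup B$ with the edge relation, a predicate for $B$, the partition of $B$ into the blocks $\{i\}\times\{1,\dots,b\}$, and the relation which holds of $v$ and $(i,j)$ when $v_j=1$. A subset of $B$ spells out one vertex in each block, in a first-order definable way.

Let $\PP$ say that $T$ is empty, or $B\not\subseteq T$, or there are eight subsets of $T\cap B$ such that the vertices spelt out by distinct pairs of a subset and a block are adjacent. This definition is independent of $b$ and $c$. On all structures it gives a downwards closed, subteam-definable property. On the structures above, $B\in\PP$ if and only if the graph has a clique of size $8c$.

Suppose that $\phi(x)$ defines $\PP$. Let $m$ be the number of its variables, including those inside atoms, after renaming bound variables apart. Fix $c$. Evaluating $\phi$ on $B$ involves only teams $Y\times\{\bar a\}$, with $Y\subseteq B$ and $\bar a$ of length at most $m$. Introduce a gate for each subformula and each such team, and connect the gates according to the semantic clauses. First-order atoms are evaluated by their usual constant-depth circuits, and dependence atoms are constants.

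For each $\bar a$, the clauses for $\to$ and $\otimes$ need a bounded number of gates and wires for each pair $Z\subseteq Y\subseteq B$. There are $3^{cb}=N^{c\log_23}$ such pairs. We obtain circuits for $8c$-clique, with the edges as inputs, of constant depth and size $O(N^{c\log_23+m+1})$. For large $c$ the exponent is less than $2c$, contradicting Rossman's theorem.
\end{proof}

Thus a characterization of the open formulas of $\Inq$ will have to reflect the fact that an implication forgets the team from which its subteam was taken. We leave this problem open.

\theendnotes

\end{document}
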